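\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\mathsf e}
\newcommand{\inter}{\operatorname{int}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Ornstein--Zernike behavior for lattice trees,\\ lattice animals and self-avoiding surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the two-point functions of lattice trees and of bond and site animals on $\Z^d$, $d\ge2$, have Ornstein--Zernike asymptotics in all directions and at all subcritical fugacities. The same holds for closed plaquette surfaces in $\Z^d$, $d\geq3$, and for self-avoiding surfaces in $\Z^3$, either of arbitrary genus or constrained to be spheres. In each case the inverse correlation length is analytic in the direction and in the fugacity.

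These statements follow from a mass gap theorem for a general class of geometric models, whose proof uses no correlation inequality and no small parameter. As an application, the free energy of a pulled lattice tree is analytic at every nonzero force.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

This paper deals with two-point functions
\[
G(x)=\sum_{A\ni 0,x} z^{\operatorname{size}(A)},
\]
in which $A$ runs over a family of finite connected objects drawn on $\Z^d$. The examples we have in mind are lattice trees and lattice animals, which are the standard models of branched polymers, and closed surfaces made of plaquettes, which model vesicles and the glueballs of lattice gauge theories. We write $z_c$ for the radius of convergence of $G(0)$.

For $z<z_c$, it is immediate that $G$ decays exponentially. We determine its exact asymptotics: for every such $z$,
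\begin{equation}\label{eq:OZ}
G(x)=\Psi(\hat x)\,\|x\|^{-(d-1)/2}\,\e^{-\nu(x)}\bigl(1+O(\|x\|^{-1})\bigr).
\end{equation}
Here $\|x\|$ is the Euclidean norm, $\hat x=x/\|x\|$, the amplitude $\Psi$ is positive and analytic, and $\nu$ is a norm. This is the Ornstein--Zernike (OZ) formula. It says that a branched polymer or a surface stretched between two distant points behaves like a single directed random walk.

The difficulty in proving~\eqref{eq:OZ} is the \emph{mass gap}: long objects without a narrow neck must be exponentially rarer than long objects in general. Close to $z_c$, there is no small parameter to suppress side branches, loops or folds. Spheres raise a further difficulty, since any surgery has to respect a global topological constraint.

Our approach is to cut a neckless object along many hyperplanes at once, and to retain one crossing piece between each two consecutive hyperplanes. Every neck of a retained piece has to be hidden by one of the other pieces, and these turn out to be subcritical. Each neck thus carries a fixed penalty, which makes the total weight of a retained piece finite. Comparing this with the number of ways of choosing the hyperplanes gives the mass gap.

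\subsection*{A brief history}

Formula~\eqref{eq:OZ} originates in the theory of fluids~\cite{OZ}. Chayes and Chayes~\cite{CC} proved it along the axes for the self-avoiding walk at all subcritical fugacities, and the corresponding result for percolation followed in~\cite{CCC}. Ioffe~\cite{Ioffe} treated the self-avoiding walk in all directions. The coarse-graining method of Campanino and Ioffe~\cite{CI} then led to a general theory for subcritical percolation, Ising and random-cluster models~\cite{CI,CIV03,CIV08}. Finite connections in supercritical percolation in $d\ge3$ were settled only recently, by Aoun and Khettabi~\cite{AK} and by Fribergh and Hammond~\cite{FH}; the latter also obtain an exponential mass gap.

For random surfaces, the problem was taken up in 1984 by Abraham, Chayes and Chayes~\cite{ACC84}. They derived OZ scaling for free surface models conditionally on a criterion involving several correlation lengths. Restricted ensembles were studied in~\cite{ACC85} (solid-on-solid tubes) and in~\cite{LLP} (a class of self-avoiding cylinders). For lattice trees and animals, Liu and Slade~\cite{LS} obtain near-critical upper bounds for spread-out models in high dimensions, and record OZ decay below the critical point as an expected property. We know of no earlier proof of~\eqref{eq:OZ} throughout the subcritical phase for any of the models considered here.

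Several of our ingredients come from these works. The renewal decomposition is that of~\cite{CC}, and the passage from a mass gap to asymptotics and analyticity in all directions follows~\cite{Ioffe,CI}. Cutting a cluster where few edges are met, with the help of a volume bound, is used in~\cite{AK}. Gaining a binomial factor by operating at many places is the mechanism of Kesten's pattern theorem~\cite{Kesten}. The new part is the proof of the mass gap in Sections~\ref{sec:pieces} and~\ref{sec:cut}.

\subsection{Results}

We first describe the results informally; exact statements are in Section~\ref{sec:statements}.

A \emph{neck} is a place where the whole cross-section of the object consists of one straight strand or, for surfaces, of one straight tube of unit section. The necks between $0$ and $x$ divide the object into \emph{beads}, and this gives an exact identity
\[
G=D+\sum_{N\ge0}L*Q^{*N}*R .
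\]
The term $D$ counts objects without such a neck, $L$ and $R$ count the two end beads, and $Q$ counts an inner bead. Theorem~\ref{thm:gap} says that, under the exponential tilt that compensates the decay of $G$, the size of a bead still has an exponential tail.

This yields~\eqref{eq:OZ} (Theorem~\ref{thm:OZ}) and the analyticity of $\nu$ in the direction and in the fugacity (Theorem~\ref{thm:analytic}). It also shows that all beads are of at most logarithmic size (Corollary~\ref{cor:beads}), and that a pulled lattice tree undergoes no phase transition at nonzero force (Corollary~\ref{cor:pull}).

We prove nothing at $z=z_c$, and our constants are not uniform as $z\uparrow z_c$. Arbitrary weights for cycles of animals and for handles of surfaces are allowed, but attraction between vertices that are not joined by an edge is not.

\subsection{Illustration}

Let $s_n(x)$ be the number of embedded spheres in $\R^3$ that consist of $n$ plaquettes and pass through $0$ and $x$. Let $\beta_c=\limsup_n n^{-1}\log s_n(0)$. Then, for every $\beta>\beta_c$,
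\[
\sum_n s_n(x)\,\e^{-\beta n}=\frac{\Psi_\beta(\hat x)}{\|x\|}\,\e^{-\nu_\beta(x)}\bigl(1+O(\|x\|^{-1})\bigr),
\]
and the mass $\beta\mapsto\nu_\beta(e_1)$ is analytic on the whole interval $(\beta_c,\infty)$.

\section{Definitions and conventions}\label{sec:def}

\subsection{General}

Throughout, $d\ge2$. A \emph{cell} is a product of $d$ sets, each of the form $\{m\}$ or $[m,m+1]$ with $m\in\Z$. Cells of dimension $0$, $1$ and $2$ are vertices, edges and plaquettes. A \emph{complex} is a nonempty connected subset of $\R^d$ that is a finite union of cells.

For a bounded set $B\subset\R^d$, let $N_k(B)$ be the number of $k$-dimensional cells contained in $B$. Given fugacities $z=(z_0,\dots,z_d)\in(0,\infty)^{d+1}$, put
\[
|B|=\sum_k N_k(B),\qquad w(B)=\prod_k z_k^{N_k(B)}.
\]
If a complex $A$ contains the vertices $0$ and $x$, then $\|x\|\le|A|$.

The \emph{level} of a point is its first coordinate. We write $B_{\le a}$, $B_{\ge a}$ and $B_{[a,b]}$ for the parts of $B$ whose level lies in the indicated range, and $H_a$ for the hyperplane at level $a$. For $f:\Z^d\to[0,\infty]$, we set $\hat f(h)=\sum_x\e^{h\cdot x}f(x)$.

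\subsection{Constants}

The letters $c$ and $C$ stand for positive constants, not necessarily the same at each occurrence. They may depend on the model, on $z$ and on the parameters fixed in the statement at hand.

\subsection{Necks, ports and pieces}

Each model comes with a complex $\sigma\subset H_0$ containing $0$, which is its narrowest cross-section.

\begin{definition}[Necks]
A point $v\in\Z^d$ is a \emph{neck} of $B\subset\R^d$ if
\[
B_{[v_1-1/2,\,v_1+1/2]}=v+\sigma+[-\tfrac12,\tfrac12]e_1 .
\]
\end{definition}

There is at most one neck at each level, and a neck of $B$ belongs to $B$.

\begin{definition}[Ports and pieces]
Let $A$ be a complex. For $a\in\Z+\frac12$, the \emph{ports} of $A$ in $H_a$ are the midpoints of the edges of $A$ that cross $H_a$.

Let $a<b$ belong to $(\Z+\frac12)\cup\{\pm\infty\}$, and suppose that $A$ has at most $\ell$ ports in each of $H_a$ and $H_b$. A connected component $P$ of $A_{[a,b]}$ is then called an \emph{$\ell$-piece} of $A$. Its \emph{left} and \emph{right ports} are the ports lying in $P\cap H_a$ and in $P\cap H_b$.
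\end{definition}

If $P$ meets $H_a$, it contains half of a cell crossing $H_a$, and hence a left port. Otherwise, the lowest level of $P$ is an integer. The set $P$ therefore determines its left ports, and likewise its right ports.

\subsection{General polymer models to be considered}

\begin{definition}[Polymer models]
A \emph{polymer model} is a family $\cP$ of complexes, called \emph{polymers}, together with a choice of $\sigma$, having the following properties.
\begin{enumerate}[label=\textbf{P\arabic*}]
\item\label{P:sym} Symmetry: $\cP$ is invariant under lattice translations, permutations of the coordinates and changes of sign of the coordinates.
\item\label{P:splice} Splicing: if $0$ is a neck of both $A\in\cP$ and $A'\in\cP$, then $A_{\le0}\cup A'_{\ge0}\in\cP$.
\item\label{P:complete} Completion: for each $\ell$, there is an integer $K=K(\ell)$ with the following property. If $P\subset A_{[a,b]}$ is an $\ell$-piece of a polymer, there is $\bar P\in\cP$ with
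\[
\bar P_{[a,b]}=P\qquad\text{and}\qquad|\bar P|\le|P|+K .
\]
Given a left port $u$ and a right port $v$ of $P$, one can moreover require $\bar P$ to have necks $u'$ and $v'$ with $u'_1<a$, $v'_1>b$, $\|u-u'\|\le K$ and $\|v-v'\|\le K$.
\item\label{P:span} Non-degeneracy: the vectors $v$ such that some polymer has necks at both $0$ and $v$ generate the group $\Z^d$.
\end{enumerate}
Its \emph{two-point function} is
\[
G(x)=\sum_{A\in\cP:\,0,x\in A}w(A),\qquad x\in\Z^d .
\]
\end{definition}

The important property is~\ref{P:complete}. It asks that a piece can be closed up at bounded cost, however far apart its ports are.

\subsection{Trees, animals and surfaces}

A \emph{bond animal} is a complex of dimension at most one. It is a \emph{lattice tree} if it has no cycle. It is a \emph{site animal} if it contains every edge that joins two of its vertices. For these models, $\sigma=\{0\}$.

For $d\ge3$, a \emph{closed surface} is a complex that is a union of plaquettes, each edge lying in an even number of them. For $d=3$, a \emph{self-avoiding surface} is a complex that is a two-dimensional manifold without boundary. It is a \emph{self-avoiding sphere} if it is homeomorphic to $\mathbb S^2$. For these models, $\sigma$ is the boundary of the plaquette $[0,1]e_2+[0,1]e_3$.

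\begin{lemma}\label{lem:models}
These six families are polymer models.
\end{lemma}

The proof is in Appendix~\ref{app}.

\subsection{Strings and direct pairs}

\begin{definition}[Strings]
Let $A$ be a polymer with necks at $0$ and $v$, where $v_1>0$. Then $s=A_{[0,v_1]}$ is a \emph{string}, with \emph{displacement} $X(s)=v$ and weight $q(s)=w(s)/w(\sigma)$. It is \emph{irreducible} if it has no neck at a level in $(0,v_1)$.
\end{definition}

By~\ref{P:splice}, the concatenation $s\cup(X(s)+s')$ of two strings is a string, and its weight is $q(s)q(s')$. Each string $s$ is in a unique way a concatenation of irreducible strings; let $N(s)$ be their number.

\begin{definition}[Direct pairs]
We denote by $\cD$ the set of pairs $(A,x)\in\cP\times\Z^d$ such that $0,x\in A$ and $A$ has no neck at a level $i$ with $0<i<x_1$. Such pairs are called \emph{direct}.
\end{definition}

The last condition is void when $x_1\le1$.

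\section{Main theorems and assumptions}

\subsection{The subcritical regime}

We call $z$ \emph{subcritical} if there is $\delta_0>0$ such that
\begin{equation}\label{eq:sub}
\sum_{A\in\cP:\,0\in A}w(A)\,\e^{\delta_0|A|}<\infty .
\end{equation}
The subcritical fugacities form an open set. In the usual versions of our six models, a single fugacity differs from $1$: it is carried by the vertices or edges of a tree or animal, or by the plaquettes of a surface. The corresponding count $N_k$ satisfies $N_k(A)\le|A|\le C(1+N_k(A))$, so~\eqref{eq:sub} means exactly that this fugacity is smaller than $z_c$.

For subcritical $z$, define the \emph{Wulff shape} and the \emph{inverse correlation length} by
\[
\W=\overline{\{h\in\R^d:\hat G(h)<\infty\}},\qquad \nu(x)=\sup_{h\in\W}h\cdot x .
\]
The set $\W$ is convex and has the symmetries of the lattice, and $\hat G$ is finite on its interior. By~\eqref{eq:sub}, $0\in\inter\W$. Lemma~\ref{lem:Q} will show that $\W$ is bounded, so that $\nu$ is a norm.

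\begin{lemma}\label{lem:holder}
For each $h\in\inter\W$, there is $\delta>0$ such that
\begin{equation}\label{eq:moment}
\sum_x\sum_{A\ni0,x}w(A)\,\e^{h\cdot x+\delta|A|}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ with $h/(1-\eta)\in\inter\W$, and let $\delta=\eta\delta_0/2$. By H\"older's inequality, the sum is at most
\[
\hat G\bigl(h/(1-\eta)\bigr)^{1-\eta}\Bigl(\sum_{A\ni0}|A|\,w(A)\,\e^{\delta_0|A|/2}\Bigr)^{\eta}.\qedhere
\]
\end{proof}

\subsection{Precise statements of the results}\label{sec:statements}

In the next four statements, $\cP$ is any polymer model and $z$ is subcritical.

\begin{theorem}[Mass gap]\label{thm:gap}
For every $t\in\partial\W$ with $t_1>0$, there is $\varepsilon>0$ such that
\begin{equation}\label{eq:gap}
\sum_{(A,x)\in\cD}w(A)\,\e^{t\cdot x+\varepsilon|A|}<\infty .
\end{equation}
\end{theorem}

\begin{theorem}[OZ asymptotics]\label{thm:OZ}
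There is a positive real analytic function $\Psi$ on $\Sph$ such that~\eqref{eq:OZ} holds as $\|x\|\to\infty$, uniformly in the direction.
\end{theorem}

\begin{theorem}[Analyticity]\label{thm:analytic}
The boundary $\partial\W$ is a real analytic hypersurface with positive principal curvatures. The function $\nu$ is jointly real analytic in $x\in\R^d\setminus\{0\}$ and in the subcritical fugacities $z$.
\end{theorem}

Given $A\ni0,x$, the \emph{beads} of $A$ are the parts obtained by cutting it at all necks whose level lies in $(0,x_1)$.

\begin{corollary}[Size of the beads]\label{cor:beads}
Let $\|x\|$ be large, with $x_1=\max_j|x_j|$. Choose $A\ni0,x$ with probability $w(A)/G(x)$. For every $r\geq0$, the probability that some bead has more than $r$ cells is at most $C\|x\|^{(d+3)/2}\e^{-cr}$.
\end{corollary}

For the last statement, let $Z_n(f)=\sum_x\sum_{A}\e^{f\cdot x}$, where $A$ runs over the lattice trees with $n$ edges that contain $0$ and $x$.

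\begin{corollary}[Pulled lattice trees]\label{cor:pull}
For every $f\in\R^d\setminus\{0\}$, there are $C_f,c_f>0$ and $\lambda(f)>\log(1/z_c)$ such that
\[
Z_n(f)=C_f\,\e^{n\lambda(f)}\bigl(1+O(\e^{-c_fn})\bigr).
\]
The free energy $\lambda$ is real analytic on $\R^d\setminus\{0\}$.
\end{corollary}

\subsection{Sketch of the proof and organization of the paper}

For $t\in\R^d$, write $t'=(0,t_2,\dots,t_d)$. We say that $t\in\partial\W$ is \emph{regular} if $t_1>0$ and $t'\in\inter\W$.

\paragraph{Step 1: Renewal structure.}
In Section~\ref{sec:renewal}, we derive the renewal equation. We also show that irreducible strings have total weight at most one under any tilt in $\W$.

\paragraph{Step 2: Weights of pieces.}
Section~\ref{sec:pieces} contains two estimates. Under a tilt in $\inter\W$, the size of a piece has an exponential moment. Under any tilt in $\W$, crossing pieces have bounded total weight once each of their necks is penalized.

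\paragraph{Step 3: Cutting direct pairs.}
In Section~\ref{sec:cut}, we cut a direct pair along $k$ hyperplanes and select one piece in each slab. The remaining pieces have zero total displacement along $e_1$, so they only feel the tilt $t'$. For regular $t$, their exponential moment pays for the penalty required in Step~2. The resulting bound $C^k$ implies~\eqref{eq:gap}.

\paragraph{Step 4: Proof of the main results.}
In Section~\ref{sec:proofs}, an induction on the number of nonzero coordinates shows that every $t\in\partial\W$ with $t_1>0$ is regular. The other results then follow from the renewal equation.

\section{Renewal structure}\label{sec:renewal}

Fix a polymer $O$ with a neck at $0$. It exists by~\ref{P:span}, and we use its two halves as caps. Let
\[
Q(y)=\sum_{s\text{ irreducible}:\,X(s)=y}q(s).
\]
By~\ref{P:span}, the support of $Q$ generates $\Z^d$.

\begin{lemma}\label{lem:Q}
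We have $\hat Q(h)\le1$ for all $h\in\W$. The set $\W$ is bounded.
\end{lemma}

\begin{proof}
For a string $s$, let $s^\circ=O_{\le0}\cup s\cup(X(s)+O_{\ge0})$. By~\ref{P:splice}, this is a polymer containing $0$ and $X(s)$. Its weight is $w(O)q(s)$, and the pair $(s^\circ,X(s))$ determines $s$. Therefore
\[
w(O)\sum_{N\ge1}\hat Q(h)^N\le\hat G(h).
\]
Thus $\hat Q(h)<1$ whenever $\hat G(h)<\infty$, and Fatou's lemma gives the first claim.

If $h\in\W$, then $|h_j|e_1\in\W$ for each $j$, by symmetry and convexity. Hence $q(s)\e^{|h_j|}\le1$ for any fixed irreducible string $s$.
\end{proof}

A \emph{left end} is a pair $(A_{\le u_1},u)$, where $(A,u)\in\cD$, $u_1>0$ and $u$ is a neck of $A$. A \emph{right end} is a pair $(A_{\ge0},y)$, where $(A,y)\in\cD$, $y_1>0$ and $0$ is a neck of $A$. Put
\[
D(x)=\sum_{(A,x)\in\cD}w(A),\qquad
L(u)=\sum_{(B,u)\text{ left end}}w(B),\qquad
R(y)=\sum_{(B,y)\text{ right end}}\frac{w(B)}{w(\sigma)},
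\]
where each sum runs over the first component. Taking $A=s^\circ$ with $s$ irreducible shows that neither $L$ nor $R$ vanishes identically.

\begin{lemma}[Renewal equation]\label{lem:renewal}
We have
\begin{equation}\label{eq:renewal}
G=D+\sum_{N\ge0}L*Q^{*N}*R .
\end{equation}
If~\eqref{eq:gap} holds at $t$, the sums $\hat D(t),\hat L(t),\hat Q(t),\hat R(t)$ remain finite when each object $B$ in them receives an extra factor $\e^{\varepsilon|B|}$. In particular, these four functions are analytic near $(t,z)$, jointly in the tilt and in the fugacities.
\end{lemma}

\begin{proof}
Let $0,x\in A$ and $(A,x)\notin\cD$. Cutting at the necks with level in $(0,x_1)$ and translating gives a left end, $N\ge0$ irreducible strings and a right end. By~\ref{P:splice}, every such sequence arises exactly once. The weights multiply, which proves~\eqref{eq:renewal}.

Capping with halves of $O$ maps each of the three classes of beads injectively into $\cD$. It preserves the displacement, multiplies the weight by a constant and does not decrease the size. This gives the second claim. Analyticity follows, since the displacement of $B$ and all the $N_k(B)$ are bounded by $|B|$.
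\end{proof}

\section{Weights of pieces}\label{sec:pieces}

Fix $\ell$, and let $K=K(\ell)$. A \emph{marked piece} is a triple $(P,u,v)$, considered up to lattice translations, where $P$ is an $\ell$-piece of some polymer and each of $u,v$ is a vertex or a left or right port of $P$. We call $u$ the \emph{entry} and $v$ the \emph{exit}, and we set
\[
W_h(P,u,v)=w(P)\,\e^{h\cdot(v-u)} .
\]
The marks will usually be omitted from the notation. A marked piece is \emph{crossing} if $u$ is a left port and $v$ is a right port. We write $\kappa(P)$ for the number of necks of $P$.

\begin{lemma}[Arbitrary pieces]\label{lem:any}
If $h\in\R^d$ and $\delta\ge0$ satisfy~\eqref{eq:moment}, then
\[
\sum_{P\text{ marked}}W_h(P)\,\e^{\delta|P|}<\infty .
\]
\end{lemma}

\begin{proof}
Replace $P$ by a completion $\bar P$ given by~\ref{P:complete}. Move each mark that is a port to the endpoint of its edge that lies in $P$, and translate the first mark to $0$. This produces a term of~\eqref{eq:moment}, and changes the summand by a bounded factor.

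It remains to see that the map is boundedly many-to-one. Recall that $P=\bar P_{[a,b]}$. If $P$ has no left port, then $\bar P$ does not meet $H_a$, and we may take $a=-\infty$. Otherwise, $\bar P\setminus P$ contains a vertex at every integer level between the lowest level of $\bar P$ and $a$, which leaves at most $K$ values for $a$. The same applies to $b$. Finally, each mark has at most three possible original positions.
\end{proof}

\begin{lemma}[Crossing pieces]\label{lem:cross}
For every $\delta>0$,
\[
\sup_{h\in\W}\ \sum_{P\text{ crossing}}W_h(P)\,\e^{-\delta\kappa(P)}<\infty .
\]
\end{lemma}

\begin{proof}
Take $\bar P$, $u'$ and $v'$ as in the second part of~\ref{P:complete}, and consider the string
\[
s=\bar P_{[u_1',v_1']}-u' .
\]
The marked piece is determined by $s$ and the two vectors $u-u'$ and $v-v'$, for which there are boundedly many choices. Since $P\subset u'+s\subset\bar P$ and $\W$ is bounded,
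\[
W_h(P)\le C\,q(s)\,\e^{h\cdot X(s)},
\]
with $C$ independent of $h\in\W$. The sets $u'+s$ and $P$ coincide between $H_a$ and $H_b$, so $N(s)\le\kappa(P)+2K+1$. By Lemma~\ref{lem:Q}, the sum is at most
\[
C\sum_s q(s)\,\e^{h\cdot X(s)-\delta N(s)}
=C\sum_{N\ge1}\bigl(\e^{-\delta}\hat Q(h)\bigr)^N\le\frac{C}{\e^\delta-1}.\qedhere
\]
\end{proof}

\section{Cutting direct pairs}\label{sec:cut}

In this section, $t$ is a fixed regular point of $\partial\W$, and $\delta>0$ is given by Lemma~\ref{lem:holder} applied to $t'$. We set $M=2t_1/\delta$ and fix an integer $\ell\ge2M$.

For $(A,x)\in\cD$, a level $a\in\Z+\frac12$ is \emph{thin} if $0<a<x_1$ and $A$ has at most $\ell$ ports in $H_a$. Let $\tau(A,x)$ be the number of thin levels.

\subsection{The cost of $k$ cuts}

\begin{lemma}\label{lem:cuts}
There is $C_*<\infty$ with the following property. For each $\eta\in(0,t_1)$, there is $C_\eta<\infty$ such that, for all $k\ge0$,
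\begin{equation}\label{eq:cuts}
\sum_{(A,x)\in\cD}w(A)\,\e^{(t-\eta e_1)\cdot x}\binom{\tau(A,x)}{k}\le C_\eta\,C_*^k .
\end{equation}
\end{lemma}

It matters that $C_*$ does not depend on $\eta$.

\begin{proof}
Let $h=t-\eta e_1$. This point lies strictly between $t'$ and $t$, so $h\in\inter\W$. This settles the case $k=0$.

For $k\ge1$, the left side of~\eqref{eq:cuts} is the sum of $w(A)\e^{h\cdot x}$ over triples $(A,x,S)$, where $(A,x)\in\cD$ and $S=\{a_1<\dots<a_k\}$ is a set of thin levels. We fix such a triple and decompose it.

\smallskip
\emph{The tree of pieces.}
The hyperplanes $H_{a_j}$ divide space into $k+1$ closed slabs, two of which are half-spaces. The components of $A$ in these slabs are $\ell$-pieces. Each port in $H_{a_j}$ belongs to exactly two pieces, one on either side. If two pieces intersect, they contain the two halves of a cell, and so share a port. As $A$ is connected, the multigraph with the pieces as vertices and the ports as edges is connected. In particular, there are at most $\ell k+1$ pieces.

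Choose a spanning tree of this multigraph, rooted at the piece $P_0$ containing $0$. Let $P_k$ be the piece containing $x$, and let $\gamma$ be the path from $P_0$ to $P_k$ in the tree. We mark the pieces as follows.
\begin{itemize}
\item The entry of $P_0$ is $0$. The entry of any other piece is the port joining it to its parent.
\item The exit of $P_k$ is $x$. The exit of any other piece of $\gamma$ is the entry of its successor on $\gamma$. For a piece not on $\gamma$, the exit equals the entry.
\end{itemize}
With these marks, the vectors $v-u$ of all the pieces add up to $x$.

\smallskip
\emph{Main and auxiliary pieces.}
The first port used by $\gamma$ lies in $H_{a_1}$ and the last one in $H_{a_k}$. Successive ports lie in the same cutting hyperplane or in two consecutive ones. For $1\le j<k$, let $P_j$ be the piece of $\gamma$ whose exit is the first port of $\gamma$ in $H_{a_{j+1}}$. Its entry lies in $H_{a_j}$, so $P_j$ is crossing.

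We call $P_0,\dots,P_k$ the \emph{main} pieces. There is one in each slab, and they occur along $\gamma$ in this order. The other pieces $B_1,\dots,B_m$ are \emph{auxiliary}, and $m\le\ell k$.

The first coordinates of the vectors $v-u$ of the main pieces add up to
\[
a_1+(a_k-a_1)+(x_1-a_k)=x_1 .
\]
Those of the auxiliary pieces therefore add up to zero. Since $h-t'$ is a multiple of $e_1$, we may replace $h$ by $t'$ in the product of their weights. Moreover, each cell of $A$ is contained in exactly one piece, except for the at most $3^{d-1}\ell k$ cells that cross a cutting hyperplane. Hence
\begin{equation}\label{eq:factor}
w(A)\,\e^{h\cdot x}\le C^k\prod_{j=0}^kW_h(P_j)\prod_{i=1}^mW_{t'}(B_i),
\end{equation}
where $C$ depends only on $d$, $\ell$ and $z$.

\smallskip
\emph{Necks must be hidden.}
Suppose that $P_j$, with $1\le j<k$, has a neck at level $r$. Then $0<r<x_1$, so $A$ has no neck at this level. Some other piece of the same slab must thus meet the layer of levels $[r-\frac12,r+\frac12]$. Every cell that meets this layer has a vertex at level $r$, so that piece has a vertex at level $r$. It is an auxiliary piece. Different necks have different levels, and we conclude that
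\begin{equation}\label{eq:hide}
\sum_{j=1}^{k-1}\kappa(P_j)\le\sum_{i=1}^m|B_i| .
\end{equation}
Combining~\eqref{eq:factor} and~\eqref{eq:hide} gives
\begin{equation}\label{eq:key}
w(A)\,\e^{h\cdot x}\le C^k\,W_h(P_0)\,W_h(P_k)
\prod_{j=1}^{k-1}W_h(P_j)\,\e^{-\delta\kappa(P_j)}
\prod_{i=1}^mW_{t'}(B_i)\,\e^{\delta|B_i|}.
\end{equation}

\smallskip
\emph{Reconstruction.}
List the pieces in depth-first order, visiting the children of a piece in the lexicographic order of its ports. The main pieces then appear in the order $P_0,\dots,P_k$. Number the auxiliary pieces in their order of appearance.

To each piece, attach a letter recording whether it is main or auxiliary, and which of its at most $2\ell$ ordered ports lead to children. This produces a word of length at most $\ell k+1$ over an alphabet of $2\cdot4^\ell$ letters. There are at most $C^k$ such words, and the word determines $m$.

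The word and the two lists $(P_j)$ and $(B_i)$ of marked pieces determine $(A,x,S)$. Indeed, we place the entry of $P_0$ at $0$, and the entry of each subsequent piece at the port indicated by the word. Then $A$ is the union of the pieces, $x$ is the exit of $P_k$, and $a_j$ is the level of the entry of $P_j$.

\smallskip
\emph{Summation.}
We may therefore sum the right side of~\eqref{eq:key} over all words and, independently, over all marked pieces, with $P_1,\dots,P_{k-1}$ required to be crossing. By Lemma~\ref{lem:any} applied to $h$, the two pieces $P_0$ and $P_k$ contribute a finite factor depending on $\eta$. By Lemma~\ref{lem:cross}, each other main piece contributes a factor bounded uniformly in $\eta$. By Lemma~\ref{lem:any} applied to $t'$ and $\delta$, each of the at most $\ell k$ auxiliary pieces contributes a constant independent of $\eta$. This proves~\eqref{eq:cuts}.
\end{proof}

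\subsection{Mass gap at regular points}

\begin{lemma}\label{lem:gap}
The bound~\eqref{eq:gap} holds at every regular $t$, for some $\varepsilon>0$.
\end{lemma}

\begin{proof}
Consider first the pairs with $|A|\ge Mx_1$. For these, $t_1x_1\le\delta|A|/2$, so
\[
t\cdot x+\tfrac\delta2|A|\le t'\cdot x+\delta|A| .
\]
Their contribution to~\eqref{eq:gap} is thus finite for $\varepsilon\le\delta/2$.

For the remaining pairs, $|A|<Mx_1$. Fewer than $Mx_1/\ell\le x_1/2$ half-integer levels can then carry more than $\ell$ ports, so $\tau(A,x)\ge x_1/2$. Define $c>0$ by $\e^{4c}=1+(2C_*)^{-1}$. Multiplying~\eqref{eq:cuts} by $(2C_*)^{-k}$ and summing over $k$, we find that
\[
\sum_{(A,x)\in\cD}w(A)\,\e^{t\cdot x-\eta x_1+4c\,\tau(A,x)}\le2C_\eta .
\]
Since $c$ does not depend on $\eta$, we may take $\eta=\min(c,t_1/2)$. For the pairs under consideration,
\[
-\eta x_1+4c\,\tau(A,x)\ge cx_1\ge c|A|/M .
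\]
The claim follows with $\varepsilon=\min(\delta/2,c/M)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Mass gap and analyticity}

\begin{lemma}\label{lem:local}
Near a regular point $t$, the boundary $\partial\W$ coincides with $\{\hat Q=1\}$. It is real analytic there, with positive principal curvatures.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:gap} and~\ref{lem:renewal}, the functions $\hat D,\hat L,\hat Q,\hat R$ are finite and analytic near $t$. As $\hat L\hat R>0$, equation~\eqref{eq:renewal} shows that, for $h$ near $t$,
\begin{equation}\label{eq:criterion}
\hat G(h)<\infty\iff\hat Q(h)<1 .
\end{equation}
Since $\partial_1\hat Q>0$, the set $\W$ is locally $\{\hat Q\le1\}$, and its boundary is the analytic hypersurface $\{\hat Q=1\}$. The Hessian
\[
\nabla^2\hat Q(h)=\sum_yQ(y)\,\e^{h\cdot y}\,y\otimes y
\]
is positive definite, because the support of $Q$ spans $\R^d$. This gives the statement on curvatures.
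\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:gap}, it suffices to show that every $t\in\partial\W$ with $t_1>0$ is regular. We argue by induction on the number of nonzero coordinates of $t$. If there is only one, then $t'=0\in\inter\W$.

Otherwise, note that $t'$ is the midpoint of the two distinct points $t'\pm t_1e_1$ of $\W$. Suppose that $t'\in\partial\W$. It has fewer nonzero coordinates than $t$, so a lattice symmetry maps it to a regular point. By Lemma~\ref{lem:local}, $t'$ is then an extreme point of $\W$, a contradiction. Hence $t'\in\inter\W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Every point of $\partial\W$ is regular up to symmetry, so the first claim follows from Lemma~\ref{lem:local}. Consequently, each $s\in\Sph$ is the outer normal at a unique point $t(s)\in\partial\W$, and $\nu(s)=t(s)\cdot s$.

If $s_1>0$, then $t(s)_1>0$. Indeed, reflection symmetry gives $t(s)_1\ge0$, and it forces the normal to be orthogonal to $e_1$ wherever $t_1=0$. We may therefore assume that $t(s)$ is regular.

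By Lemma~\ref{lem:renewal}, the criterion~\eqref{eq:criterion} remains valid near $t(s)$ for all fugacities close to $z$. By convexity of $\W$, the point $t(s)$ is thus given, for nearby directions and fugacities, by the solution $(t,\alpha)$ of
\[
\hat Q(t)=1,\qquad\nabla\hat Q(t)=\alpha s,\qquad\alpha>0 .
\]
The Jacobian of this system in $(t,\alpha)$ is invertible, since $\nabla^2\hat Q$ is positive definite. The analytic implicit function theorem shows that $t(s)$, and hence $\nu$, is analytic in $(s,z)$.
\end{proof}

\subsection{OZ asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:OZ}]
By symmetry and compactness, we may restrict $\hat x$ to a small closed neighborhood of a direction with positive first coordinate. Write $x=(n,x_\perp)$ and $t=t(\hat x)$. For a function $f$ on $\Z^d$, put $f_t(y)=\e^{t\cdot y}f(y)$.

By Lemma~\ref{lem:renewal}, the functions $D_t,L_t,Q_t,R_t$ have exponential tails, uniformly in this neighborhood. By Lemma~\ref{lem:local}, $Q_t$ is a probability distribution on $\{y_1\ge1\}$. Its mean $\mu=\nabla\hat Q(t)$ is parallel to $x$, that is, $x_\perp/n=\mu_\perp/\mu_1$.

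For $\theta\in[-\pi,\pi]^{d-1}$, define
\[
\varphi(\zeta,\theta)=\sum_yQ_t(y)\,\zeta^{y_1}\e^{i\theta\cdot y_\perp},\qquad
F(\zeta,\theta)=\sum_y(L_t*R_t)(y)\,\zeta^{y_1}\e^{i\theta\cdot y_\perp}.
\]
Both functions are analytic for $\zeta$ in a disc of radius larger than one. Equation~\eqref{eq:renewal} gives
\[
\e^{\nu(x)}G(x)=\int_{[-\pi,\pi]^{d-1}}\e^{-i\theta\cdot x_\perp}\,
[\zeta^n]\frac{F(\zeta,\theta)}{1-\varphi(\zeta,\theta)}\,\frac{d\theta}{(2\pi)^{d-1}}+O(\e^{-cn}),
\]
where $[\zeta^n]$ extracts the coefficient of $\zeta^n$.

Suppose that $\varphi(\zeta,\theta)=1$ with $|\zeta|\le1$. Then $\zeta^{y_1}\e^{i\theta\cdot y_\perp}=1$ on the support of $Q$. This support generates $\Z^d$, so $(\zeta,\theta)=(1,0)$. At that point, $\partial_\zeta\varphi=\mu_1>0$.

Hence, for $\theta$ in a small ball $V$ around $0$, the function $1-\varphi(\cdot,\theta)$ has a single zero $\e^{\psi(\theta)}$ in some closed disc of radius larger than one. This zero is simple, and $\psi$ is analytic with $\psi(0)=0$. For $\theta\notin V$, compactness gives a disc of radius larger than one containing no zero. By the residue theorem,
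\[
\e^{\nu(x)}G(x)=\int_Vg(\theta)\,\e^{-n\psi(\theta)-i\theta\cdot x_\perp}\,\frac{d\theta}{(2\pi)^{d-1}}+O(\e^{-cn}),
\]
where $g$ is analytic and $g(0)=\hat L(t)\hat R(t)/\mu_1$.

Differentiating the identity $\varphi(\e^{\psi(\theta)},\theta)=1$ twice, we obtain
\[
\nabla\psi(0)=-i\,\frac{\mu_\perp}{\mu_1},\qquad
\Sigma:=\nabla^2\psi(0)=\frac1{\mu_1}\sum_yQ_t(y)\Bigl(y_\perp-y_1\frac{\mu_\perp}{\mu_1}\Bigr)^{\otimes2}.
\]
The matrix $\Sigma$ is positive definite, again because the support of $Q$ spans $\R^d$. The linear terms in the exponent cancel, so that it equals $-\frac n2\theta\cdot\Sigma\theta+O(n\|\theta\|^3)$. If $V$ was chosen small enough, Laplace's method applies. The terms of relative order $n^{-1/2}$ are odd in $\theta$ and integrate to zero, so
\[
\e^{\nu(x)}G(x)=\frac{\hat L(t)\,\hat R(t)}{\mu_1\sqrt{(2\pi n)^{d-1}\det\Sigma}}\,\bigl(1+O(n^{-1})\bigr).
\]
All the estimates are uniform in the chosen neighborhood. Since $n=\hat x_1\|x\|$ and $t$ is analytic in $\hat x$, this is~\eqref{eq:OZ} with a positive analytic amplitude. The amplitudes obtained in overlapping neighborhoods agree at rational directions, and hence everywhere.
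\end{proof}

\begin{remark}
For surfaces, it is customary to pin two plaquettes rather than two vertices. Let $p$ be a plaquette with a corner at $0$, and restrict the sum defining $G(x)$ to surfaces containing $p$ and $x+p$. Equation~\eqref{eq:renewal} then holds with the same $Q$ and with smaller functions $D,L,R$. After a permutation of the coordinates $2,\dots,d$, the plaquette $p$ lies on a straight closed tube extending to the right, and on another extending to the left. The new $L$ and $R$ are thus not identically zero. The proof above gives~\eqref{eq:OZ} for this function too, with the same $\nu$.
\end{remark}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:beads}]
Let $t=t(\hat x)$. By compactness, the exponential moments in Lemma~\ref{lem:renewal} are bounded uniformly over the directions considered, for some common $\varepsilon>0$.

Only terms with $N\le x_1$ contribute to~\eqref{eq:renewal}, and such a term has $N+2$ beads. Choose the large bead, drop the constraint on the total displacement, and use $\hat Q(t)=1$. This bounds the weight of the event by $Cx_1^2\,\e^{-\varepsilon r}\e^{-\nu(x)}$. It remains to divide by $G(x)$ and to apply Theorem~\ref{thm:OZ}.
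\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pull}]
Here $z$ denotes the edge fugacity, and we show the dependence on it by a subscript. By symmetry, we may assume that $f_1>0$. Let $z_f$ be the radius of convergence of
\[
\sum_nZ_n(f)z^n=\hat G_z(f).
\]
It is positive, since $\|x\|\le n$ in the sum defining $Z_n(f)$.

We first show that $z_f<z_c$. Let $T_n$ be the number of trees with $n$ edges, up to translation. Janse van Rensburg~\cite{JvR} proved that
\[
T_nz_c^n\ge c\,\e^{-C(\log n)^2}.
\]
At least $T_n/d$ of these trees occupy $n^{1/d}$ levels or more. Attaching an edge parallel to $e_1$ at the lexicographically first and last vertices turns them into distinct strings with $n+2$ edges and $X_1\ge n^{1/d}$.

Suppose that $z_f\ge z_c$. For every $z<z_c$, we then have $f\in\W_z$, hence $f_1e_1\in\W_z$ and $\hat Q_z(f_1e_1)\le1$. The total tilted weight of the strings with $n+2$ edges is therefore the probability that a possibly defective renewal process visits $n+2$. Thus
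\[
T_nz^{n+2}\e^{f_1n^{1/d}}\le d .
\]
Letting $z\uparrow z_c$ contradicts the lower bound on $T_n$ for large $n$.

Next, we show that $f\in\partial\W_{z_f}$. By Lemma~\ref{lem:holder}, $f$ is not an interior point. Fix $\tilde z\in(z_f,z_c)$. For $\eta\in(0,1)$, define $z<z_f$ by $z^{1-\eta}\tilde z^\eta=z_f$. H\"older's inequality gives
\[
\hat G_{z_f}\bigl((1-\eta)f\bigr)\le\hat G_z(f)^{1-\eta}\,\hat G_{\tilde z}(0)^\eta<\infty ,
\]
so $f\in\W_{z_f}$.

Theorem~\ref{thm:gap} and Lemma~\ref{lem:renewal} now yield, for $|z|<z_f$,
\[
\sum_nZ_n(f)z^n=\hat D_z(f)+\frac{\hat L_z(f)\,\hat R_z(f)}{1-\hat Q_z(f)},
\]
where the four power series on the right converge in a disc of radius larger than $z_f$. By Lemma~\ref{lem:local}, $\hat Q_{z_f}(f)=1$. The series $\hat Q_z(f)$ has nonnegative coefficients and contains the term $z\e^{f_1}$, which comes from the one-edge string. Therefore $z_f$ is the only zero of the denominator in $|z|\le z_f$, and it is simple.

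This gives the asymptotics, with $\lambda(f)=-\log z_f$. Analyticity follows from the implicit function theorem applied to $\hat Q_z(f)=1$.
\end{proof}

\appendix

\section{Properties of trees, animals and surfaces}\label{app}

We prove Lemma~\ref{lem:models}. Property~\ref{P:sym} is clear for all six families. For~\ref{P:complete}, we describe the construction to the right of $H_b$; the same is done to the left of $H_a$.

\subsection*{Trees and animals}

A neck at $0$ is the only vertex at level $0$, so $A_{\le0}$ and $A'_{\ge0}$ are connected graphs sharing a single vertex. Their union is a tree if $A$ and $A'$ are trees. It is a site animal if they are site animals, since each edge lies on one side of $H_0$. This is~\ref{P:splice}.

For~\ref{P:complete}, complete the half-edges of $P$ to edges. Extend the edge through $v$ by two further edges in the direction $e_1$, which creates a neck at level $b+\frac32$. Only pendant paths have been added, so trees remain trees. For site animals, add also the edges joining two new vertices at level $b+\frac12$. These lie outside the slab, and no other edge is missing. The number of added cells is bounded in terms of $d$ and $\ell$.

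For~\ref{P:span}, the straight path from $-e_1$ to $2e_1$ has necks at $0$ and $e_1$. For $j\ge2$, the polygonal path through
\[
-e_1,\qquad 2e_1,\qquad 2e_1+e_j,\qquad 5e_1+e_j
\]
has necks at $0$ and $4e_1+e_j$. These paths are both trees and site animals.

\subsection*{Surfaces: splicing and non-degeneracy}

If $0$ is a neck of $A$, then $A_{\le0}$ is connected, because each of its components meets the circle $\sigma$. After splicing, every edge of $\sigma$ lies in two plaquettes, and all other edges keep their plaquettes. This gives~\ref{P:splice} for closed surfaces.

For self-avoiding surfaces, we are gluing two surfaces along their common boundary circle. Both are discs if $A$ and $A'$ are spheres. Thus~\ref{P:splice} holds for these two models as well.

For~\ref{P:span}, take the straight path above, or the bent one with $j\in\{2,3\}$. Replace each vertex $v$ by the cube $v+[0,1]e_1+[0,1]e_2+[0,1]e_3$. The union is a three-dimensional ball, and its boundary is a sphere with necks at the two points indicated above. For $j\ge4$, take instead the sum of the path and $\sigma$, closed by a plaquette at each end.

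\subsection*{Completion of closed surfaces}

Complete the half-cells of $P$. On the right, the edges lying in an odd number of plaquettes form a copy of the graph $P\cap H_b$, located at level $b+\frac12$. This graph has even degrees and at most $\ell$ vertices. Each of its components is therefore the boundary, modulo $2$, of a set of plaquettes in a box of side $\ell$ of $H_{b+1/2}$.

Add all these sets modulo $2$. Add also, modulo $2$, the boundary of
\[
v+\tfrac12e_1+[0,2]e_1+[0,1]e_2+[0,1]e_3 .
\]
Having treated both sides, keep the connected component containing $P$. It is a closed surface that agrees with $P$ in the slab and has boundedly many additional cells. The point $v+\frac32e_1$ is one of its necks.

\subsection*{Completion of self-avoiding surfaces and spheres}

Near $H_b$, the surface $A$ is the product of $A\cap H_b$ with an interval. Since $A$ is a manifold, $A\cap H_b$ is a union of disjoint simple polygons, whose total length is at most $\ell$. The piece $P$ is a compact connected surface, bounded by some of the polygons in $H_a$ and $H_b$.

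For each polygon $\Gamma\subset P\cap H_b$, let $\Delta_\Gamma\subset H_b$ be the closed disc it bounds, and let $\alpha_\Gamma\in\{1,\dots,\ell^2\}$ be its area. Attach to $\Gamma$ a cylinder parallel to $e_1$ that reaches the level $b-\frac12+\alpha_\Gamma$, and close it there by a copy of $\Delta_\Gamma$.

These caps are disjoint. Indeed, two of the discs are either disjoint or strictly nested, and in the latter case the inner one has the shorter cylinder. Capping both sides therefore produces a self-avoiding surface. If $A$ is a sphere, then $P$ is a sphere with holes and each cap is a disc, so the result is a sphere.

It remains to create a neck near $v$. Among the discs $\Delta_\Gamma$ containing $v$, take the largest. Every other disc is inside it or disjoint from it, so no cap lies directly beyond the flat end of its cap. Replace one plaquette of this flat end by a unit square tube parallel to $e_1$, closed at level $b+\frac32+\ell^2$. This does not change the topology, and it creates a neck at level $b+\frac12+\ell^2$. Both the distance from this neck to $v$ and the number of added cells are bounded in terms of $\ell$. This proves~\ref{P:complete}.\qed

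\end{document}
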